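\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Block characters of the symmetric groups\\ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gnedin, Gorin and Kerov classified the positive definite functions on $\Sym_n$ and
$\Sym_\infty$ that are determined by the number of cycles. We give short self-contained proofs of
both classifications. The finite case is reduced to a convexity lemma on products of linear
polynomials, and the infinite case to the Hausdorff moment problem. No irreducible representations,
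Young tableaux or boundary theory are used. The description of the boundary of the Eulerian
triangle, on which the original proof rests, comes out as a corollary.
\end{abstract}

\section{Introduction}

A \emph{character} of a group will mean here a central positive definite function. It is
\emph{normalized} if its value at the identity $e$ is $1$. For a permutation $g\in\Sym_n$ with
$\ell_n(g)$ cycles, the \emph{decrement} $c(g)=n-\ell_n(g)$ is unaffected by adding fixed points, so
it is also defined on $\Sym_\infty=\bigcup_n\Sym_n$. Functions of $c(g)$ are called \emph{block
functions}, and the positive definite ones \emph{block characters}.

Gnedin, Gorin and Kerov \cite{GGK} found all block characters. On $\Sym_n$ they are the nonnegative
combinations of $n$ linearly independent functions $\tau_1^n,\dots,\tau_n^n$, the Foulkes characters
\cite{Foulkes}. On $\Sym_\infty$ the normalized block characters form a Choquet simplex, whose
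extreme points are the functions
$$
 \sigma_z^\infty(g)=z^{c(g)},\qquad z\in\V:=\{0,\pm1,\pm\tfrac12,\pm\tfrac13,\dots\},
$$
with $0^0=1$. We give a new proof of both halves of this classification (Theorems \ref{thm_finite}
and \ref{thm_infinite}). The further results of \cite{GGK}, such as those on the coinvariant algebra
and on limit shapes, are not considered here.

The proofs known to us for $\Sym_n$ go through the representation theory of the group. The Foulkes
characters are realized as sums of rim hook characters \cite{Foulkes,KT} (see also \cite{DF}), or
through homology groups \cite{Miller}, or they are decomposed by Schur--Weyl duality and a bijection
on tableaux \cite{GGK,Zhao}. The coefficients of a block function are then read off from the hook
characters. For $\Sym_\infty$, the proof in \cite{GGK} needs the finite classification, a branching
rule, a general theorem on Choquet simplices, and the description by Gnedin and Olshanski \cite{GO}
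of the boundary of the Eulerian triangle. That description is in turn obtained from the Martin
boundary, a coupling of Markov chains and laws of large numbers.

We regard a block function as a linear functional on polynomials. A one-line computation in the group
algebra shows that a block character is nonnegative on
$$
 (1+z)^r(1-z)^s\prod_{j=-b}^{a}(1+jz).
$$
For $\Sym_n$ the inequalities with $r=s=0$ are also sufficient, by the spectral theorem and a short
induction. For $\Sym_\infty$ the first two factors produce a measure on $[-1,1]$, and the last factor
confines it to $\V$. The two arguments are independent of each other.

Several ingredients are classical, although we prove all of them. The factorization \eqref{eq_jucys}
is due to Jucys \cite{Jucys}, and the use of the joint spectrum of its factors goes back to
\cite{Jucys,Murphy,OV}. Testing positivity on symmetrizers and antisymmetrizers is how Doplicher,
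Haag and Roberts \cite{DHR} confined the statistics parameter to $\V$. A related argument for a
spectral measure occurs in Okounkov's proof of Thoma's theorem \cite{Ok}; see also \cite{BDEG} on
the positivity of a single function $z^{c(g)}$. The products $\prod(1+jz)$ are the content
polynomials of hooks and appear in \cite{GO}. The case $r=s=0$ of our inequalities is the hook test
of \cite{KT,GGK}, written with a Young symmetrizer. The splitting step in Lemma \ref{lem_convex} is
the gambler's ruin step of the growth model of Diaconis and Fulton \cite{DFulton} (cf.\ \cite{NT}).
What we have not found in the literature is the use of this lemma in place of tableaux, and the
reduction of the infinite case to Hausdorff's theorem.

Section \ref{Section_block} contains the material common to both proofs. Sections
\ref{Section_finite} and \ref{Section_infinite} treat $\Sym_n$ and $\Sym_\infty$, respectively. In
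Section \ref{Section_Euler} we deduce the theorem of \cite{GO}.

\section{Block functions and polynomials}\label{Section_block}

Recall that $\varphi$ is positive definite if every finite matrix $(\varphi(gh^{-1}))_{g,h}$ is
Hermitian and nonnegative definite. We begin with the standard examples, as in \cite{GGK}.

\begin{proposition}\label{prop_sigma}
For $z\in\V$ the function $z^{c(g)}$ is positive definite on every $\Sym_n$, and hence on
$\Sym_\infty$.
\end{proposition}
\begin{proof}
For $z=0$ the matrix is the identity. Let $z=1/k$, and let $\Sym_n$ permute the positions in words
$w\in\{1,\dots,k\}^n$. A permutation with $\ell$ cycles fixes $k^\ell$ words, so
$$
 k^n z^{c(gh^{-1})}=\sum_w\langle\delta_{g^{-1}w},\delta_{h^{-1}w}\rangle ,
$$
where the $\delta_w$ are orthonormal. This is a sum of Gram matrices. Replacing $z$ by $-z$
multiplies the $(g,h)$ entry by $\sgn(g)\sgn(h)$, which preserves nonnegative definiteness.
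\end{proof}

We need one fact about cycles:
\begin{equation}\label{eq_add}
 c(gh)=c(g)+c(h)\quad\text{if at most one point is moved by both $g$ and $h$.}
\end{equation}
Indeed, a cycle of length $i$ contributes $i-1$ to the decrement, and two cycles of lengths $i$ and
$j$ with exactly one common point multiply to a cycle of length $i+j-1$.

Let $J_m=(1\,m)+\dots+(m-1\ m)$ in the group algebra. Each element of $\Sym_m\setminus\Sym_{m-1}$ is
uniquely of the form $g\cdot(i\,m)$ with $g\in\Sym_{m-1}$ and $i<m$. So \eqref{eq_add} and induction
give
\begin{equation}\label{eq_jucys}
 \sum_{g\in\Sym_m}z^{c(g)}g=(1+zJ_2)\cdots(1+zJ_m).
\end{equation}
Replacing every permutation by $1$, we get
\begin{equation}\label{eq_stirling}
 \sum_{g\in\Sym_m}z^{c(g)}=(1+z)(1+2z)\cdots(1+(m-1)z).
\end{equation}

\begin{definition}
For a block function $\varphi$, let $p\mapsto\varphi[p]$ be the linear functional on polynomials in
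$z$ defined by $\varphi[z^{c(g)}]=\varphi(g)$. Its domain consists of the polynomials of degree less
than $n$ for $\Sym_n$, and of all polynomials for $\Sym_\infty$. For integers $a,b\ge0$ put
$$
 H_{a,b}(z)=\prod_{j=-b}^{a}(1+jz).
$$
\end{definition}

\begin{proposition}\label{prop_test}
Let $\varphi$ be a block character of $\Sym_n$, and let $a,b,r,s\ge0$ be integers with
$a+b+1+2r+2s\le n$. Then
$$
 \varphi\big[(1+z)^r(1-z)^sH_{a,b}\big]\ge0 .
$$
\end{proposition}
\begin{proof}
Choose $r+s$ disjoint transpositions of points greater than $a+b+1$. Let $P$ be the group generated
by $r$ of them and the permutations of $\{1,\dots,a+1\}$. Let $Q$ be generated by the other $s$ and
the permutations of $\{a+1,\dots,a+b+1\}$. Only the point $a+1$ can be moved by both groups, so
\eqref{eq_add} and \eqref{eq_stirling} give
$$
 \sum_{g\in P,\,h\in Q}\sgn(h)z^{c(gh)}=\sum_{g\in P}z^{c(g)}\sum_{h\in Q}(-z)^{c(h)}
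 =(1+z)^r(1-z)^sH_{a,b}(z).
$$
Extend $\varphi$ linearly to the group algebra, with its usual involution $g^*=g^{-1}$. The number in
question is then $\varphi(AB)$, where $A=\sum_{g\in P}g$ and $B=\sum_{h\in Q}\sgn(h)h$. These elements
are self-adjoint and satisfy $A^2=|P|A$, $B^2=|Q|B$. Since $\varphi$ is positive definite and central,
$$
 0\le\varphi\big(AB(AB)^*\big)=\varphi(AB^2A)=\varphi(A^2B^2)=|P|\,|Q|\,\varphi(AB).\qedhere
$$
\end{proof}

\section{The simplex of block characters of $\Sym_n$}\label{Section_finite}

As in \cite{GGK}, put $\sigma_m^n(g)=m^{\ell_n(g)}$ and define the Foulkes functions by
$$
 \tau_k^n=\sum_{j=0}^{k-1}(-1)^j\binom{n+1}{j}\sigma_{k-j}^n,\qquad k=1,\dots,n.
$$
Up to the factor $n!$, they form the basis dual to the polynomials $H_{a,b}$ with $a+b=n-1$.

\begin{proposition}\label{prop_dual}
The functions $\tau_1^n,\dots,\tau_n^n$ are a basis of the space of block functions on $\Sym_n$, and
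every block function expands as
\begin{equation}\label{eq_expansion}
 \varphi=\frac1{n!}\sum_{k=1}^n\varphi[H_{n-k,k-1}]\,\tau_k^n .
\end{equation}
\end{proposition}
\begin{proof}
We have $\sigma_m^n[p]=m^np(1/m)$, so for $1\le i\le n$
$$
 \sum_{m\ge1}\sigma_m^n[H_{n-i,i-1}]\,t^m=n!\sum_{m\ge1}\binom{m+n-i}{n}t^m
 =\frac{n!\,t^i}{(1-t)^{n+1}} .
$$
Multiplying by $(1-t)^{n+1}$ and taking the coefficient of $t^k$ gives
$\tau_k^n[H_{n-i,i-1}]=n!\,\delta_{ik}$. Both claims follow, because the space has dimension $n$.
\end{proof}

\begin{lemma}\label{lem_convex}
Let $x_1,\dots,x_d$ be real numbers, and suppose that each of the products
$p_i(z)=(1+x_1z)\cdots(1+x_iz)$, $i\le d$, is nonnegative on $\V$. Then $p_d$ is a convex combination
of the polynomials $H_{a,b}$ with $a+b=d$.
\end{lemma}
\begin{proof}
Every $H_{a,b}$ is nonnegative on $\V$: if one of its factors is negative at $z=\pm1/k$, then the
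factor with $j=\mp k$ is also present, and it vanishes.

We use induction on $d$, starting from $p_0=1=H_{0,0}$. Write $p_{d-1}$ as a convex combination, and
let $H_{a,b}$ occur in it with positive weight. At the two points $z=-1/(a+1)$ and $z=1/(b+1)$ the
polynomial $H_{a,b}$ is strictly positive, and hence so is $p_{d-1}$. Since $p_d\ge0$ at these points,
so is $1+x_dz$. This means that
$$
 -(b+1)\le x_d\le a+1 .
$$
Thus $1+x_dz$ is a convex combination of $1+(a+1)z$ and $1-(b+1)z$, and so $(1+x_dz)H_{a,b}$ is a
convex combination of $H_{a+1,b}$ and $H_{a,b+1}$. Doing this for each term of $p_{d-1}$ completes the
induction.
\end{proof}

\begin{theorem}\label{thm_finite}
The block characters of $\Sym_n$ are exactly the linear combinations of $\tau_1^n,\dots,\tau_n^n$ with
nonnegative coefficients. The normalized ones form a simplex with vertices $\tau_k^n/\tau_k^n(e)$,
$k=1,\dots,n$.
\end{theorem}
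\begin{proof}
By \eqref{eq_expansion}, the first claim says that a block function $\varphi$ is positive definite if
and only if $\varphi[H_{a,b}]\ge0$ whenever $a+b=n-1$. Necessity is Proposition \ref{prop_test} with
$r=s=0$.

For sufficiency, let the group algebra of $\Sym_n$ act on itself by left multiplication, with the
permutations as an orthonormal basis. The $J_m$ act by real symmetric matrices. They commute, because
$J_m$ commutes with $\Sym_{m-1}$. So they have an orthonormal basis of common eigenvectors. Let $v$ be
one of these, with $J_{i+1}v=x_iv$. In the notation of Lemma \ref{lem_convex}, formula
\eqref{eq_jucys} gives
\begin{equation}\label{eq_eigen}
 \sum_{g\in\Sym_m}z^{c(g)}gv=p_{m-1}(z)\,v,\qquad m\le n .
\end{equation}
On each right coset of $\Sym_m$, the operator on the left has the matrix
$(z^{c(gh^{-1})})_{g,h\in\Sym_m}$. By Proposition \ref{prop_sigma}, its eigenvalue $p_{m-1}(z)$ is
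nonnegative for $z\in\V$. So Lemma \ref{lem_convex} applies with $d=n-1$ and yields
$\varphi[p_{n-1}]\ge0$.

Now take $m=n$ in \eqref{eq_eigen} and replace each power $z^j$ by $\varphi[z^j]$:
$$
 \sum_{g\in\Sym_n}\varphi(g)\,gv=\varphi[p_{n-1}]\,v .
$$
The matrix $(\varphi(gh^{-1}))_{g,h\in\Sym_n}$ therefore has an orthonormal basis of eigenvectors with
nonnegative eigenvalues, that is, $\varphi$ is positive definite.

In particular, each $\tau_k^n$ is a nonzero positive definite function, so $\tau_k^n(e)>0$. The second
claim now follows from linear independence.
\end{proof}

\noindent{\bf Remark.} Being a positive definite integer combination of the permutation characters
$\sigma_m^n$, each $\tau_k^n$ is the trace of a representation.

\section{The simplex of block characters of $\Sym_\infty$}\label{Section_infinite}

This section does not depend on the previous one. The next lemma is Hausdorff's theorem
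\cite{Hausdorff}. We include the usual proof (cf.\ \cite[Section VII.3]{Feller}) for completeness.

\begin{lemma}\label{lem_Hausdorff}
Let $L$ be a linear functional on polynomials such that $L\big((1+z)^r(1-z)^s\big)\ge0$ for all
$r,s\ge0$. Then $L(p)=\int p\,d\mu$ for some finite positive measure $\mu$ on $[-1,1]$.
\end{lemma}
\begin{proof}
Let $\mu_N$ put the mass $2^{-N}\binom Nr L\big((1+z)^r(1-z)^{N-r}\big)$ at the point $(2r-N)/N$, for
$r=0,\dots,N$. The total mass is $L(1)$. The $j$th moment of $\mu_N$ is the value of $L$ on the
polynomial
$$
 z\mapsto{\mathbb E}\Big(\frac{\xi_1+\dots+\xi_N}{N}\Big)^{j},
$$
where the $\xi_i=\pm1$ are independent with mean $z\in[-1,1]$. Expanding the power shows that this
polynomial is an average of $N^j$ monomials $z^i$ with $i\le j$, of which $N(N-1)\cdots(N-j+1)$ equal
$z^j$. So the moment tends to $L(z^j)$, and any weak limit point of $(\mu_N)$ serves as $\mu$.
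\end{proof}

Let $\Omega$ be the set of probability distributions $\gamma=(\gamma_z)$ on the countable compact set
$\V\subset[-1,1]$, with the weak topology.

\begin{theorem}\label{thm_infinite}
The map $\gamma\mapsto\sum_{z\in\V}\gamma_z\sigma_z^\infty$ is an affine homeomorphism from $\Omega$
onto the set of normalized block characters of $\Sym_\infty$, taken with the topology of pointwise
convergence. Hence this set is a Choquet simplex, and its extreme points are the functions
$\sigma_z^\infty$, $z\in\V$.
\end{theorem}
\begin{proof}
Let $\chi$ be a normalized block character. Proposition \ref{prop_test}, applied to the restrictions
of $\chi$ to large $\Sym_n$, shows that each functional $p\mapsto\chi[pH_{a,b}]$ satisfies the
hypothesis of Lemma \ref{lem_Hausdorff}. Let $\mu_{a,b}$ be a positive measure representing it, and
put $\mu=\mu_{0,0}$. Then $\mu$ is a probability measure and
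$$
 \chi(g)=\int z^{c(g)}\,\mu(dz).
$$
The signed measure $H_{a,b}\,\mu$ has the same moments as $\mu_{a,b}$, so the two coincide by the
Weierstrass theorem. Therefore $H_{a,b}\ge0$ holds $\mu$-almost everywhere. But for $k\ge1$ and
$1/(k+1)<z<1/k$ we have
$$
 H_{0,k+1}(z)=H_{k+1,0}(-z)=(1-z)\cdots(1-kz)(1-(k+1)z)<0 .
$$
These intervals and their mirror images cover $[-1,1]\setminus\V$. So $\mu$ is concentrated on $\V$,
and $\chi$ is the image of $\mu\in\Omega$.

Conversely, the image of every $\gamma\in\Omega$ is a normalized block character by Proposition
\ref{prop_sigma}. Its values are the moments of $\gamma$, so the map is affine, continuous and, by
the Weierstrass theorem, injective. As $\Omega$ is compact, the map is a homeomorphism. Finally, the
probability measures on a compact metric space form a Choquet simplex whose extreme points are the
point masses.
\end{proof}

\noindent{\bf Remark.} Convergence in $\Omega$ amounts to the convergence of $\gamma_z$ for each
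$z\ne0$. The coordinate $\gamma_0$ has to be left out, since
$\sigma^\infty_{1/k}\to\sigma_0^\infty$.

\section{Connection to the Eulerian triangle}\label{Section_Euler}

In \cite{GGK}, Theorem \ref{thm_infinite} is derived from the following result of Gnedin and
Olshanski. The implication can now be reversed.

\begin{corollary}[\cite{GO}]
The nonnegative solutions of
$$
 V_{n,k}=(k+1)V_{n+1,k}+(n-k)V_{n+1,k+1}\quad(0\le k<n),\qquad V_{1,0}=1,
$$
are exactly the arrays $V_{n,k}=\frac1{n!}\sum_{z\in\V}\gamma_zH_{n-1-k,k}(z)$ with
$\gamma\in\Omega$, and $\gamma$ is determined by the array.
\end{corollary}
\begin{proof}
Given an array, put $\chi^n=\sum_kV_{n,k}\tau^n_{k+1}$. By Proposition \ref{prop_dual}, this is the
unique block function on $\Sym_n$ with $\chi^n[H_{n-1-k,k}]=n!\,V_{n,k}$ for all $k$. In view of the
identity
$$
 (a+b+2)H_{a,b}=(b+1)H_{a+1,b}+(a+1)H_{a,b+1},
$$
taken with $a=n-1-k$ and $b=k$, the recursion says precisely that $\chi^{n+1}$ restricts to $\chi^n$.
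By Theorem \ref{thm_finite}, the nonnegative solutions thus correspond bijectively to the normalized
block characters of $\Sym_\infty$. It remains to apply Theorem \ref{thm_infinite}.
\end{proof}

\end{document}
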